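\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Designing noisy neural networks that process mean values with an optimal number of neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many noisy neurons are needed to compute the posterior means of a Bayesian network. The neurons have standard logistic dynamics, and every activity carries Gaussian noise of variance $\sigma^2$. For sparse, strongly log-concave models, which may be nonlinear and non-Gaussian, we construct networks that need no training and reach root mean square error $\eps$ with $O(\log(1/\eps)/\log(1+\sigma^{-2}))$ neurons per variable, independently of the number of variables. No network can do better, even for two Gaussian variables, while networks with a linear readout need order $\sigma^2/\eps^2$ neurons. The construction rests on showing that a recurrent population with fixed weights can compute reliably on a number of bits proportional to its Shannon capacity.
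\end{abstract}
\end{frontmatter}

\section{Introduction}

A neural network does not have to learn a probabilistic model, since the model can be written directly into its weights. Barber and Clark \cite{BC}, building on \cite{BCA}, did this for Bayesian networks with linear relations and normal distributions. They assign a population of logistic neurons to each variable, connect the populations along Markov blankets, and read the mean values off as linear combinations of activities. Their neurons are noiseless, and accuracy is assessed on examples. It is natural to ask which other models the same dynamics can handle, and how many neurons an accuracy $\eps$ costs when the neurons are noisy.

Accuracy under noise has been studied along two lines. The first is population coding. Linear readout of $N$ noisy rates gives a mean square error of order $1/N$ \cite{EA}. Coordinated spiking improves the power of $N$ in a different noise model \cite{BMD}. Grid codes represent a value with exponential precision \cite{SF}, but this does not by itself provide a small noisy network that computes with the value. Chaudhuri and Fiete \cite{CF} embedded an expander code in a network that corrects its own errors and has exponentially many stable states. That network is an associative memory, with no means of operating on the bits it stores.

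The second line is fault-tolerant computation. Protecting each of $\log(1/\eps)$ digits by a bundle of neurons, following von Neumann \cite{vN}, takes order $\log^2(1/\eps)$ neurons. Zlokapa et al.\ \cite{Zl} simulate a formula of size $s$ with failure probability $\eps$ using $O(s\,\mathrm{polylog}(s/\eps))$ noisy neurons, and also allow synaptic failures. Coded circuits achieve strong error suppression with small overhead \cite{Sp,An}, and constant width overhead against a constant fraction of faults is known for quantum circuits with free noiseless classical computation \cite{QFT}. In a circuit, however, the sequence of gates is prescribed from outside. A recurrent network has one set of weights and must hold its own program and clock in noisy neurons. Moreover, a binary cell holds one bit, whereas the memory of an analog system can grow like $\log(1/\sigma)$ \cite{BRS}.

In this work we show that
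\[
N=\Theta\!\left(\frac{\log(1/\eps)}{\log(1+\sigma^{-2})}\right)
\]
neurons per variable are necessary and sufficient as $\eps\to0$, with constants independent of $\sigma$ and of the size of the model. We keep the dynamics of \cite{BC}, the wiring along Markov blankets, and the absence of training, and we drop the linear and Gaussian assumptions. To our knowledge, no earlier autonomous noisy network computes within a constant factor of its channel capacity. The price is a nonlinear readout, which we prove to be unavoidable, together with large gains and slow operation.

Several ingredients are classical: memories refreshed by parity checks \cite{Tay,SS}, stacks stored in analog activities \cite{SiSo}, correlation matrix memories \cite{Koh}, and Langevin sampling \cite{Dal}, which has itself been proposed as a neural mechanism \cite{HAL}. The new step is to read and modify single bits of a densely coded memory with exponentially small error, using fixed weights and only a constant factor more neurons than the memory itself.

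Section~\ref{sec:bn} specifies the probabilistic models. Section~\ref{sec:model} constructs and analyzes the neural networks, and Section~\ref{sec:ex} gives examples.

\section{Bayesian Networks}\label{sec:bn}

Let $X_1,\dots,X_D$ be real random variables on a directed acyclic graph, with joint density
\begin{equation}
\rho(x)=\prod_{\alpha=1}^D\rho(x_\alpha\mid \mathrm{Pa}(x_\alpha))=e^{-U(x)} .
\end{equation}
The derivative $\partial_\alpha U$ involves only $x_\alpha$ and the Markov blanket of $\alpha$, whose members we call the \emph{neighbors} of $\alpha$. Evidence assigns values $y_\alpha\in[-1,1]$ to an arbitrary subset of the nodes. The other variables then have a posterior density proportional to $e^{-U_y}$, where $U_y$ is $U$ with the evidence substituted. We seek its mean $\xbar$.

We make three assumptions.
\begin{enumerate}
\item[(A1)] Every node has at most $\Delta$ neighbors.
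\item[(A2)] $U$ is twice continuously differentiable, $\kappa^{-1}I\preceq\nabla^2U\preceq\kappa I$, and $|\partial_\alpha U(0)|\le\kappa$, for some $\kappa>1$.
\item[(A3)] One fixed program, given $b$ and $O(b)$ parameter bits for node $\alpha$, evaluates $\partial_\alpha U$ to within $2^{-b}$ using $O(b)$ bits of memory, for arguments with at most $b$ binary digits on each side of the point.
\end{enumerate}
Every model of \cite{BC} satisfies these for some $\Delta$ and $\kappa$. Below, $C$ denotes constants that depend only on the constants and the program in (A1)--(A3).

Under (A2), the posterior satisfies the Poincar\'e inequality $\operatorname{Var}f\le\kappa\,\E|\nabla f|^2$. Correspondingly, the autocovariance of $f$ along its stationary Langevin diffusion is at most $e^{-t/\kappa}\operatorname{Var}f$ \cite[Ch.~4]{BGL}. Individual posterior means need not be bounded uniformly in $D$, but few of them can be large.

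\begin{lemma}\label{lem:mom}
There is $p\in(2,4]$, depending only on $\kappa$ and $\Delta$, such that every posterior satisfies $D^{-1}\sum_\alpha\E|X_\alpha|^p\le C$.
\end{lemma}

\begin{proof}
The Poincar\'e inequality gives $\operatorname{Var}X_\alpha\le\kappa$ and then $\E(X_\alpha-\xbar_\alpha)^4\le5\kappa^2$. It remains to bound $\xbar$. Each row of the Hessian has at most $\Delta+1$ nonzero entries, each of size at most $\kappa$. Since $\E\nabla U_y=0$, it follows that $|\partial_\alpha U_y(\xbar)|\le(\Delta+1)\kappa^{3/2}$. Also $|\partial_\alpha U_y(0)|\le(\Delta+2)\kappa$. Hence $J\xbar$ has bounded entries, where $J=\int_0^1\nabla^2U_y(s\xbar)\,ds$.

The matrix $I-J/\kappa$ has norm at most $1-\kappa^{-2}$ on $\ell^2$ and at most $\Delta+1$ on $\ell^\infty$. By Riesz--Thorin interpolation, its norm on $\ell^p$ is bounded away from $1$ from below for some $p>2$ close to $2$. The identity $\xbar=(I-J/\kappa)\xbar+J\xbar/\kappa$ now gives $\|\xbar\|_p\le CD^{1/p}$.
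\end{proof}

\section{Neural Network Model}\label{sec:model}

\subsection{Dynamics and accuracy}

The neural activities obey
\begin{equation}\label{eq:dyn}
a(t+1)=g\bigl(Wa(t)+B\bigr)+\sigma\zeta(t+1),\qquad g(x)=\frac1{1+e^{-x}},
\end{equation}
where $W$ and $B$ are fixed and all entries of $\zeta$ are independent standard normal variables. We call the first term the \emph{output} of a neuron. At time $0$ the outputs are prescribed in $[0,1]$, and noise is added to them as well.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). For every $\sigma>0$ and all sufficiently small $\eps$ (depending on $\sigma$ but not on $D$), there is a network \eqref{eq:dyn} with a population of
\[
N\le C\,\frac{\log(1/\eps)}{\log(1+\sigma^{-2})}
\]
neurons per variable and the following properties. Synapses join only neurons in the same or neighboring populations, and the weights do not depend on the evidence. The initial state of population $\alpha$ encodes whether $X_\alpha$ is observed and, if so, $y_\alpha$. At a fixed time $t_*\le\eps^{-C}$, a fixed decoder maps the activities of population $\alpha$ to a number $\hat x_\alpha$. For all evidence,
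\begin{equation}\label{eq:mse}
\frac1D\sum_{\alpha\ \mathrm{unobserved}}\E(\hat x_\alpha-\xbar_\alpha)^2\le\eps^2 .
\end{equation}
For linear Gaussian models one can take $t_*\le(\log(1/\eps))^C$.
\end{theorem}

The decoder only removes errors and reads digits; it knows neither the conditional densities nor the evidence. Replacing $\eps$ by $\eps/\sqrt D$ bounds the error of every variable separately.

\begin{theorem}\label{thm:low}
Let $X_1$ and $X_2-X_1$ be independent standard normal variables, and observe $X_1=y$, so that $\xbar_2=y$. In any network \eqref{eq:dyn}, with any encoding of $y$, let $\hat x$ be a function of the activities of $N$ neurons at one time. Then
\[
\sup_{|y|\le1}\E(\hat x-y)^2\ge\frac{2}{\pi e}\Bigl(1+\frac1{4\sigma^2}\Bigr)^{-N}.
\]
If $\hat x$ is an affine function, the supremum is at least $4\sigma^2/(N+4\sigma^2)$.
\end{theorem}

\begin{proof}
We use the standard capacity and entropy bounds \cite{CT}. Take $y$ uniform on $[-1,1]$. Each output has variance at most $1/4$, and the added noise is independent of the outputs and of $y$. The mutual information between $y$ and the activities is therefore at most $\mathcal I=\frac N2\log(1+1/(4\sigma^2))$. Since $y$ has differential entropy $\log2$, the mean square error is at least $4e^{-2\mathcal I}/(2\pi e)$.

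If $\hat x=w\cdot a+w_0$, its expectations at $y=\pm1$ differ by at most $\|w\|_1\le2u$, where $u=\sqrt N\|w\|/2$. One of the two mean square errors is thus at least $4\sigma^2u^2/N+(1-u)_+^2$. Minimizing over $u$ gives the claim.
\end{proof}

Thus \eqref{eq:mse} requires $N\ge(2\log(1/\eps)-3)/\log(1+\sigma^{-2})$, which matches Theorem~\ref{thm:main}. The linear readout of \cite{BC} requires order $\sigma^2/\eps^2$ neurons, whatever the weights.

We obtain Theorem~\ref{thm:main} from a general statement. A \emph{machine} is a Turing machine with one binary tape of $S$ cells whose ends it can detect. In each step it may also read a fair coin and the bits displayed by at most $\Delta$ neighbors, and it displays one bit itself.

\begin{theorem}\label{thm:sim}
Fix a machine. There are constants $\sigma_0,C_1>0$ with the following property. Let $0<\sigma\le\sigma_0$, let $n$ be a power of $4$ that is sufficiently large given $\sigma$, and put
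\[
P=\lfloor\tfrac18\log_3(1/\sigma)\rfloor,\qquad S=nP .
\]
Any synchronous network of copies of the machine can be simulated by a network \eqref{eq:dyn} with at most $C_1n$ neurons per copy. Each machine step takes the same time, of order $n^2P\log n$. The initial tape is the sum modulo $2$ of a string stored in the weights and a string encoded in the initial state.

Except on an event of probability at most $me^{-S}$, called \emph{failure}, a population executes its first $m$ steps correctly, given the bits its neighbors display, and its tape can then be decoded from its activities. Displayed bits are defined, and this bound holds, even when other populations have failed. The coins are independent across all steps and populations.
\end{theorem}

Sections~\ref{sec:neurons}--\ref{sec:read} prove Theorem~\ref{thm:sim}. Structural constants are chosen first, then $\sigma$ is taken small, and then $n$ is taken large.

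\subsection{Digital and analog neurons}\label{sec:neurons}

Arrange the neurons in a fixed number of layers, each feeding only the next, with the last feeding layer $0$. We follow the wave of activity that starts in layer $0$; the other waves never interact with it. One trip through the layers is a \emph{cycle}, and $P$ cycles form a \emph{period}. Signals needed in later layers are passed on by copying neurons.

A \emph{digital} neuron has input $\Lambda f$, where $\Lambda=e^{8S}$ and the \emph{field} $f$ is an affine function of the preceding activities. Its \emph{bit} is $\mathbf 1[f>0]$. It is \emph{undecided} if $|f|\le\Lambda^{-1/2}$. Otherwise its output is within $e^{-\sqrt\Lambda}$ of its bit. Every field below is either the constant $\pm1/2$ or has some weight of size at least $1/n$. Conditioning on the preceding outputs, we see that a digital neuron is undecided with probability at most $ne^{-4S}/\sigma$, whatever the state of the network.

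A neuron is \emph{noisy} in a cycle if its noise exceeds $\sqrt\sigma$ in size. A \emph{bundle} consists of $n$ digital neurons with identical inputs and is read through its mean activity. It is noisy if its mean noise exceeds $\sqrt\sigma$ in size, which has probability at most $2e^{-n/(2\sigma)}$.

A Boolean function of boundedly many bits is computed by two layers of digital neurons in disjunctive normal form, with integer weights and half-integer thresholds. For small $\sigma$ the result is exact if no neuron involved is noisy or undecided. The same holds with bundles in place of neurons. We use bundles for a finite \emph{control}, whose state includes the displayed bit. For the coin we take a neuron with zero input, so that its activity is $a=1/2+\sigma\zeta$, followed by a bundle with field $a-1/2$. The bit of that bundle is exactly $\mathbf 1[\zeta>0]$.

An \emph{analog} neuron carries a real value $z$, subject to an enabling bit $c$ supplied by bundles. With $\gamma=\sigma^{1/8}$, its input and the value read from its activity $a$ are
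\begin{equation}\label{eq:analog}
\gamma z-2\log(1/\sigma)(1-c)\qquad\text{and}\qquad\hat z=(4a-2c)/\gamma .
\end{equation}
Here $z$ will be an affine combination, with bounded coefficients, of boundedly many digital activities and values read from other analog neurons. Suppose that nothing involved is noisy or undecided. If $c=1$ and $|z|\le4$, then $g(x)=1/2+x/4+O(x^3)$ gives
\[
|\hat z-z|=O\bigl(\gamma^2+\sqrt\sigma\log(1/\sigma)/\gamma\bigr)=O(\sigma^{1/4}).
\]
If $c=0$, then $\hat z=O(\sigma^{1/4})$. This last bound holds even when $z$ is corrupted, because bounded activities force $\gamma z=O(1)$.

\subsection{Counters and tape}

There is an absolute constant $C_0\ge1$ such that an $n\times2n$ matrix of independent random signs has norm at most $C_0\sqrt n$ with probability at least $0.9$ \cite[Sec.~4.4]{Ver}. Put $A=1+18C_0^2$.

There are constants $k$ and $0<\delta\le1/144$ such that, for all large $n$, the following bipartite graph exists; a random regular graph has the property with high probability \cite{SS}, \cite[Ch.~8]{RU}. It has $2n$ \emph{positions} of degree $k$ and $n$ \emph{checks} of degree $2k$, and every set $I$ of at most $2A\delta n$ positions meets at least $(1-1/(16A))k|I|$ checks.

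The codewords are the binary words of even parity on every check. They form a space of dimension at least $n$. Hence there are $n$ \emph{information positions} and a linear encoder $\Enc$ that reproduces its $n$-bit argument on them.

Given a word $w$, each check containing $i$ proposes the parity of its other positions, and $\Maj(w)_i$ is the majority of the $k$ proposals. If $w$ differs from a codeword on a set $E$, then $\Maj(w)$ differs from that codeword only within
\[
F(E)=\{i:\text{at least $k/2$ checks of $i$ contain a member of }E\setminus\{i\}\}.
\]
We include the usual expansion argument.

\begin{lemma}\label{lem:exp}
If $|E|\le A\delta n$, then $|F(E)|\le|E|/(2A)$.
\end{lemma}

\begin{proof}
Assume $E\ne\emptyset$, take $F'\subseteq F(E)$ with $|F'|\le|E|$, and let $I=E\cup F'$. Count the edges from $I$ to checks that meet $I$ at least twice. There are at least $k|F'|/2$ of them. By expansion there are at most $2k|I|/(16A)\le k|E|/(4A)$. So $|F'|\le|E|/(2A)$. In particular $|F'|=|E|$ is impossible, and we may take $F'=F(E)$.
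\end{proof}

\paragraph{Counters}
Let $H$ be a Hadamard matrix with rows $h_0,\dots,h_{n-1}$. A counter with value $s$ consists of $2n$ digital neurons holding the codeword $c_s=\Enc((1+h_s)/2)$. Let $z=2a-1$ on its information positions. Suppose that its neurons are decided, at most $\delta n$ bits are wrong, and $\|\zeta\|^2\le n/\sigma$ on those positions. Then
\begin{equation}\label{eq:z}
\|z-h_s\|\le2\sqrt{\delta n}+2\sqrt{\sigma n}+2\sqrt n\,e^{-\sqrt\Lambda}\le3\sqrt{\delta n}.
\end{equation}
Since $3\sqrt\delta\le1/4$, a neuron with field $h_r\cdot z/n-1/2$ correctly tests whether $s=r$. The counter can also address an arbitrary table.

\begin{lemma}\label{lem:look}
For every $n\times2n$ binary table there are two groups of $2n$ digital neurons with the following property. Under \eqref{eq:z}, the sum modulo $2$ of their bits equals row $s$ of the table at all but $18C_0^2\delta n$ positions.
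\end{lemma}

\begin{proof}
Let $R$ be a random sign matrix, and obtain $R'$ by reversing its signs wherever the table has a $1$. Both matrices are uniformly distributed, so we can choose them with norms at most $C_0\sqrt n$. Give the two groups the fields $R^{\mathsf T}Hz/n$ and $R'^{\mathsf T}Hz/n$. At $z=h_s$ these are row $s$ of $R$ and of $R'$. Each of the two linear maps has norm at most $C_0$. A wrong sign needs a field error of at least $1$, so each group has at most $C_0^2\|z-h_s\|^2\le9C_0^2\delta n$ wrong signs.
\end{proof}

\paragraph{Tape}
Divide the tape into $P$ \emph{pages} of $n$ bits, each encoded by $\Enc$. All $P$ bits at position $i$ are stored in two analog values $u_i,v_i$, which act as stacks \cite{SiSo}. In each cycle a digital neuron pops the bit $d_i=\mathbf 1[u_i>1/2]$. The word $d$ is the \emph{exposed} page. It is updated to a word $d'$ as described below, and then
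\begin{equation}\label{eq:stack}
u_i\leftarrow3u_i-2d_i,\qquad v_i\leftarrow(v_i+2d_i')/3 .
\end{equation}
In the last cycle of a period we instead set $u_i\leftarrow(v_i+2d_i')/3$ and $v_i\leftarrow0$. The enabling bits in \eqref{eq:analog} make this choice, the new $u_i$ being a sum of two values of which exactly one is enabled.

In exact arithmetic $u_i$ has ternary digits $0$ and $2$, and so stays at least $1/6$ away from $1/2$. The pages are exposed in order during even periods and in reverse order during odd ones. The initial state sets $u_i$ accordingly and $v_i=0$.

\paragraph{Updates}
Call a counter or the exposed page a \emph{register}. Each register has a fixed finite menu of tables whose rows are codewords, and each table is addressed by a specified counter. In every cycle the control selects at most one table for each register. The register's word $w$ is replaced by
\begin{equation}\label{eq:update}
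\Maj(w\oplus\text{looked-up word}),
\end{equation}
or by $\Maj(w)$ if no table is selected. Each new bit is a Boolean function of boundedly many register, lookup and control bits, and is computed by two layers as above.

The table with rows $c_s\oplus c_{f(s)}$ applies any prescribed map $f$ to a counter. The table with rows $\Enc(e_j)$, where $e_j$ is a unit vector, flips cell $j$ of the exposed page. A table addressed by the phase within the period adds a stored string to the whole tape. The \emph{intended} contents of the registers are those that the control's selections would produce without errors.

\subsection{Confining the errors}

Attach to position $i$ the neurons of its stacks and all neurons, other than bundles, that take part in computing \eqref{eq:update} at $i$, back to and including the register and lookup neurons. Some constant $K$ bounds both the number of neurons attached to a position and the number of positions to which a neuron is attached. Let $\Phi_T$ be the set of positions with an attached neuron that is noisy during period $T-2$, $T-1$ or $T$.

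If $I\subseteq\Phi_T$, then at least $|I|/K$ of at most $3KP|I|$ independent noise variables exceed $\sqrt\sigma$ in size. Since $P\le\log(1/\sigma)$, for small $\sigma$ we get
\begin{equation}\label{eq:local}
\Pr(I\subseteq\Phi_T)\le2^{3KP|I|}\bigl(2e^{-1/(2\sigma)}\bigr)^{|I|/K}\le q^{|I|},\qquad q=e^{-1/\sqrt\sigma}.
\end{equation}

We call the population \emph{calm} through a period if, up to its end:
\begin{enumerate}
\item[(a)] none of its digital neurons, and no display bundle that it reads, is undecided;
\item[(b)] none of its bundles, and no display bundle that it reads, is noisy;
\item[(c)] $\|\zeta\|^2\le n/\sigma$ on the information positions of each counter in each cycle;
\item[(d)] $|\Phi_T|\le\delta n/2$ for each period $T$.
\end{enumerate}
Per cycle, the four probabilities of violation are at most constant multiples of
\[
n^2e^{-4S}/\sigma,\qquad e^{-n/(2\sigma)},\qquad2^{n/2}e^{-n/(4\sigma)},\qquad4^nq^{\delta n/2}.
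\]
The third uses $\E e^{\|\zeta\|^2/4}=2^{n/2}$, and the fourth uses \eqref{eq:local}. Because $S\le n\log(1/\sigma)$, the total is at most $e^{-3S}$. None of these estimates assumes anything about the states of other populations.

\begin{lemma}\label{lem:inv}
While the population is calm, its control and tests act correctly, and every register differs from its intended codeword in at most $\delta n$ positions. Let $E_T$ be the error set of a given page when it is exposed in period $T$. If no table is applied to that page in period $T-1$, then
\begin{equation}\label{eq:rec}
E_T\subseteq\Phi_T\cup F(E_{T-1}).
\end{equation}
\end{lemma}

\begin{proof}
First let $i\notin\Phi_T$. We claim that the bits pushed at $i$ during period $T-1$ are popped correctly during period $T$. The reset at the end of period $T-2$ leaves $v_i=O(\sigma^{1/4})$, whatever the earlier contents. Each cycle adds an error $O(\sigma^{1/4})$, and each push divides the existing error by $3$. So $u_i$ begins period $T$ with error $O(\sigma^{1/4})$. As long as the popped bits are correct, each pop triples the error. It therefore stays below $O(3^P\sigma^{1/4})=O(\sigma^{1/8})<1/6$, which proves the claim. The same argument covers the initial contents in period $0$.

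Now argue by induction over cycles. The counters satisfy \eqref{eq:z}, so the tests are correct, and the control logic is exact by (a) and (b). By Lemma~\ref{lem:look}, the argument of $\Maj$ in \eqref{eq:update} has at most $\delta n+18C_0^2\delta n=A\delta n$ errors. By Lemma~\ref{lem:exp}, at most $\delta n/2$ remain after $\Maj$. Outside $\Phi_T$, where $T$ is the current period for a counter and the period of next exposure for a page, the update and its storage are exact. By (d), this adds at most $\delta n/2$ errors. When no table is selected, the same reasoning gives \eqref{eq:rec}.
\end{proof}

The decoder applies the pop rule, without noise, to the values $u_i$ at the start of an even period. By the preceding proof, each resulting page has at most $\delta n$ errors. Iterating $\Maj$ removes them all, by Lemma~\ref{lem:exp}.

\subsection{Reading one bit}\label{sec:read}

It remains to deliver a single tape bit to the control. The neuron holding that bit is wrong with a probability that does not vanish as $n$ grows, so we take many weak readings and count them in the protected counters.

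Divide time into \emph{blocks} of $\log_2n+4$ periods, an even number. One reading is taken per block, in its last even period $T$, during the cycle in which the required page is exposed. No table is applied to the tape in such a block. We first show that this wait makes any specified bit likely to be correct, by a backward tracing argument in the manner of Toom \cite{Toom}.

\begin{lemma}\label{lem:wit}
Conditionally on the history before the block, for any position $j$, the probability that the population is calm through period $T$ and $j\in E_T$ is at most $1/8$.
\end{lemma}

\begin{proof}
Let $\mathcal N(I)$ be the set of positions sharing a check with $I$, so that $|\mathcal N(I)|\le2k^2|I|$. Start with $I_0=\{j\}$. Given $I_r\subseteq E_{T-r}$ of size $2^r$, stop if at least half of $I_r$ lies in $\Phi_{T-r}$. Otherwise, by \eqref{eq:rec}, more than $2^{r-1}$ of its members lie in $F(E')$, where $E'=E_{T-r-1}\cap\mathcal N(I_r)$. Lemma~\ref{lem:exp} then gives $|E'|>2^{r+1}$, and we choose $I_{r+1}\subseteq E'$ of size $2^{r+1}$.

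All error sets have at most $\delta n$ members, so the process stops with $r<\log_2n$. Thus $\Phi_{T-r}$ depends only on noise inside the block. There are at most $2^{2k^22^r}$ possible sequences $I_0,\dots,I_r$, and $I_r$ has $2^{2^r}$ subsets. By \eqref{eq:local}, the probability is at most
\[
\sum_{r\ge0}\bigl(2^{2k^2+1}\sqrt q\bigr)^{2^r},
\]
which is at most $1/8$ for small $\sigma$.
\end{proof}

Write the address within the page as $j=j_1\sqrt n+j_2$, and keep $j_1,j_2$ in two counters. For each $r<\sqrt n$, use $\sqrt n$ neurons to test whether $j_1=r$, and let $o_r$ be their mean activity. Define $o'_r$ likewise for $j_2$. The cell with address $(r,r')$ has a digital \emph{gate} neuron with field
\[
a_{rr'}-\tfrac12+n^{1/8}(o_r+o'_{r'}-2),
\]
where $a_{rr'}$ is the activity of the neuron that pops this cell. The reading is the bit of a bundle whose field is the sum of all $n$ gate activities minus $1/2$. This uses $O(n)$ neurons.

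\begin{lemma}\label{lem:read}
Conditionally on the history before the block, the probability that the population is calm through the block and the reading is wrong is at most $1/2-1/(12\sigma\sqrt n)$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that, in the reading cycle, the noise in every $o_r$ and $o'_r$ is at most $n^{-1/6}$ in size and the noise in every $a_{rr'}$ is at most $n^{1/9}$. Gaussian tail bounds give $\Pr(\mathcal E^c)=o(1/n)$. Let $\mathcal G$ be the event of calmness through the block, with (a) required only up to and including the gates of the reading cycle. The events $\mathcal E$ and $\mathcal G$, and the gate outputs, are independent of the gates' own noise in that cycle.

On $\mathcal E\cap\mathcal G$, each gate other than the addressed one has field at most $1/2+n^{1/9}-n^{1/8}+o(1)$, and hence bit $0$. The addressed gate has field $a_{j_1j_2}-1/2+o(1)$. Its bit $s$ therefore equals the popped bit unless the popping neuron is noisy. The proof of Lemma~\ref{lem:wit} uses (a) only up to the pop, so
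\[
\Pr(\mathcal E\cap\mathcal G,\ s\text{ wrong})\le\tfrac18+2e^{-1/(2\sigma)}\le\tfrac14 .
\]

On $\mathcal E\cap\mathcal G$ the gate outputs sum to $s$, up to $ne^{-\sqrt\Lambda}$. Their total noise is an independent normal variable of variance $n\sigma^2$. The reading thus equals $s$ with conditional probability $1/2+\psi+o(1/n)$, where
\[
\psi=\Pr\Bigl(0<\zeta<\frac1{2\sigma\sqrt n}\Bigr)\sim\frac1{2\sigma\sqrt{2\pi n}} .
\]
The probability in the lemma is at most $1/2-\psi+2\psi/4+o(1/n)$. Since $4\sqrt{2\pi}<12$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
A preliminary block adds the stored string to the tape. Each machine step then takes $n^2+1$ blocks. In the first $n^2$, the control reads the scanned cell and counts the ones. In the last, it takes the majority as the scanned bit and samples the coin and the neighbors' displays. It then flips the cell if required, moves the head, resets its counts, and updates its state and display. All populations use the same timetable. A displayed bit is defined as the bit of the display bundle at the scheduled moment, and the coins are signs of distinct, predetermined noise variables.

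A bounded number of counters suffices. They hold the phase within the period, the period within the block, the page number, the time modulo $P$ until that page is exposed in an even period, the addresses $j,j_1,j_2$, and two base-$n$ digits for each of the two counts. Each needs only a fixed menu of maps and equality tests. The population therefore has $O(n)$ neurons.

Apply the Azuma--Hoeffding inequality to the indicators of the events in Lemma~\ref{lem:read}. The probability that the population stays calm and a given majority is wrong is at most
\[
\exp\bigl(-2n^2/(144\sigma^2n)\bigr)=e^{-n/(72\sigma^2)}\le e^{-3S}.
\]
A step has polynomially many cycles in $n$. Adding the probability of losing calmness, we obtain at most $e^{-S}$ per step. Outside these events, Lemma~\ref{lem:inv} shows that the simulation and the decoding are correct.
\end{proof}

\subsection{Processing the mean values}

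\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to obtain error $C\eps$, with $\eps$ a power of $2$. Put $\eta=\eps^2$ and $M=\eps^{-4}$. With $p$ from Lemma~\ref{lem:mom}, choose $b=O(\log(1/\eps))$ so that $2^{-b}\le\eps^3$ and $Q^{2-p}\le\eps^6$, where $Q=2^{b-1}$. Numbers are stored with $b$ fractional digits, in a format in which every string represents a point of $[-Q,Q]$. Let $\Pi$ clip each coordinate to this interval.

\emph{The program.} In round $\nu$, each node displays the digits of a number $V^\nu_\alpha$. An observed node displays its rounded evidence. An unobserved node starts from $0$ and computes, up to rounding,
\begin{equation}\label{eq:iter}
V^{\nu+1}_\alpha=\Pi\bigl(V^\nu_\alpha-\eta\,\partial_\alpha U(V^\nu)+\sqrt{2\eta}\,\xi^\nu_\alpha\bigr).
\end{equation}
Here $\xi_\alpha^\nu$ is $M^{-1/2}$ times a sum of $M$ random signs obtained from its coins. Its answer is the average of its first $M$ values.

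By (A3) this takes $O(b)$ bits of memory, and each deterministic subroutine halts in $2^{O(b)}$ instructions. Let the head sweep the whole tape for each instruction, and keep a clock on a separate track. Every stage can then be padded to a prescribed length, the same at all nodes, so that digits are exchanged in step. The run takes $S\,2^{O(b)}$ machine steps.

Suppose first that $\sigma\le\sigma_0$. Apply Theorem~\ref{thm:sim} with $S$ of order $b$, with the model parameters in the weights and the evidence in the initial state. If $S/b$ exceeds a sufficiently large constant, each population fails with probability at most $\eps^6Q^{-2}$. We have $N=O(n)=O(b/\log(1/\sigma))$ and $t_*\le\eps^{-C}$, as required.

If $\sigma>\sigma_0$, replace each neuron by $r=\lceil\sigma^2/\sigma_0^2\rceil$ copies and divide its outgoing weights by $r$. The mean activities of these groups obey \eqref{eq:dyn} with noise $\sigma/\sqrt r\in[\sigma_0/\sqrt2,\sigma_0]$. This gives $N\le C\sigma^2b$, which suffices because $\sigma^2\le1/\log(1+\sigma^{-2})$.

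\emph{The error.} We use the usual synchronous coupling \cite{Dal}, with failures treated as perturbations. Vectors are now indexed by the unobserved nodes, and $\|Z\|_*^2=D^{-1}\E\|Z\|^2$. For a failed node, $V_\alpha^\nu$ means whatever number it displays.

Tusn\'ady's inequality \cite{BM} couples each $\xi_\alpha^\nu$ to a standard normal $Z_\alpha^\nu$ with $|\xi_\alpha^\nu-Z_\alpha^\nu|\le(2+(Z_\alpha^\nu)^2/4)/\sqrt M$. We do this independently for all $\alpha$ and $\nu$, and define $r^\nu$ by
\[
V^{\nu+1}=\Pi\bigl(V^\nu-\eta\nabla U_y(V^\nu)+\sqrt{2\eta}\,Z^\nu\bigr)+r^\nu .
\]
If neither $\alpha$ nor any neighbor fails, then $|r_\alpha^\nu|\le C2^{-b}+\sqrt{2\eta}\,|\xi_\alpha^\nu-Z_\alpha^\nu|$. In every case $|r_\alpha^\nu|\le2Q$. Hence $\|r^\nu\|_*\le C\eps^3$.

Extend the increments $\sqrt\eta\,Z^\nu$ to a Brownian motion $\mathcal B$. Let $Y$ solve $dY=-\nabla U_y(Y)\,dt+\sqrt2\,d\mathcal B$, started independently from the posterior, so that it is stationary. Integration by parts gives $\E\|\nabla U_y\|^2=\E\operatorname{tr}\nabla^2U_y\le\kappa D$, whence $\|Y_s-Y_0\|_*\le s\sqrt\kappa+\sqrt{2s}$. Since $\nabla U_y$ is $\kappa$-Lipschitz,
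\[
\bigl\|Y_{(\nu+1)\eta}-Y_{\nu\eta}+\eta\nabla U_y(Y_{\nu\eta})-\sqrt{2\eta}\,Z^\nu\bigr\|_*\le C\eta^{3/2}=C\eps^3 .
\]
Lemma~\ref{lem:mom} gives $\|\Pi Y_t-Y_t\|_*^2\le CQ^{2-p}\le C\eps^6$.

The map $\Pi$ is nonexpansive, and $x\mapsto x-\eta\nabla U_y(x)$ is $(1-\eta/\kappa)$-Lipschitz for $\eta\le1/\kappa$. Therefore $e_\nu=\|V^\nu-Y_{\nu\eta}\|_*$ satisfies
\begin{equation}\label{eq:contract}
e_{\nu+1}\le(1-\eta/\kappa)e_\nu+C\eps^3,\qquad e_0\le C .
\end{equation}
This uses only pathwise bounds and the triangle inequality, so failures may be correlated with the coins in any way. It follows that
\[
\frac1M\sum_{\nu<M}e_\nu\le\frac C{\eta M}+\frac{C\eps^3}\eta\le C\eps .
\]

The autocovariances of each coordinate of $Y$ are at most $\kappa e^{-t/\kappa}$. Each coordinate of $M^{-1}\sum_{\nu<M}Y_{\nu\eta}$ therefore has mean $\xbar_\alpha$ and variance at most $C/(\eta M)=C\eps^2$. Finally, the decoded answer equals the average of the displayed values unless the population fails, and then differs from it by at most $2Q$. This adds at most $2\eps^3$ to the error and proves \eqref{eq:mse}.

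For a linear Gaussian model, $\xbar$ minimizes $U_y$. Omit $\xi$ from \eqref{eq:iter}, take $\eta=1/\kappa$, and answer with the last iterate. This is a clipped, discrete form of the update rule in \cite{BC}. Inequality \eqref{eq:contract} holds with $Y\equiv\xbar$, so $O(\log(1/\eps))$ rounds suffice. Each round takes time polynomial in $b$.
\end{proof}

In summary, a network is generated and used as follows.
\begin{enumerate}
\item Choose $b$ from the required accuracy, and $P$ and $n$ from $b$ and the noise level.
\item Draw the expander graph and the sign matrices, and form the weights of Sections~\ref{sec:neurons}--\ref{sec:read} for the program \eqref{eq:iter}.
\item Store the parameters of each $\partial_\alpha U$ in a table of population $\alpha$.
\item Encode the evidence in the initial state and run \eqref{eq:dyn} until $t_*$.
\item Decode each mean value from its own population.
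\end{enumerate}

\section{Examples}\label{sec:ex}

Consider first the linear relations $x_\beta=\sum_\alpha K_{\beta\alpha}x_\alpha+\omega_\beta$ on a graph satisfying (A1), with independent disturbances of density proportional to $e^{-\varphi}$. The Hessian of $U$ is
\[
(I-K)^{\mathsf T}\operatorname{diag}(\varphi'')(I-K).
\]
Thus (A2) holds when $\varphi''$ and the singular values of $I-K$ are bounded above and away from zero. Quadratic $\varphi$ gives the setting of \cite{BC}. The choice $\varphi(\omega)=\omega^2/2+\lambda\log(1+e^\omega)$, with fixed $\lambda>0$, gives non-Gaussian disturbances and is also covered. Assumption (A3) holds because the elementary functions involved can be evaluated to $b$ digits in $O(b)$ bits of memory.

The relations may also be nonlinear. On a tree of bounded degree with a standard normal root, let each child $\beta$ of $\alpha$ have the density
\[
\rho(x_\beta\mid x_\alpha)=(2\pi)^{-1/2}e^{-x_\beta^2/2}\,(1+\vartheta\sin x_\beta\tanh x_\alpha).
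\]
For small $\vartheta$ the Hessian is uniformly close to the identity, and Theorem~\ref{thm:main} applies. Given only $X_\alpha=y$, the mean of the child is $\vartheta e^{-1/2}\tanh y$. No linear Gaussian model reproduces this dependence. Our networks compute it, and combine it with evidence anywhere else in the tree, with mean square error exponentially small in the population size.

\section{Conclusion}

We have constructed networks of noisy logistic neurons that compute posterior means for sparse, strongly log-concave Bayesian networks without training. The logarithm of the attainable precision is of order $N\log(1+\sigma^{-2})$, the form of the Shannon capacity of the population. Up to a constant factor, computing a mean value therefore takes no more neurons than representing it.

The optimality concerns the number of neurons only. The constant is very large, the populations are densely connected internally, and some weights are as large as a power of $1/\eps$. The reading mechanism uses the independent, centered Gaussian noise of \eqref{eq:dyn}, and we have not treated synaptic failures. The running time is polylogarithmic in $1/\eps$ for linear Gaussian models but polynomial in general. For noiseless neurons and linear Gaussian models, the design of \cite{BC} is far simpler. Finding the best constant, and attaining the same neuron count with bounded weights, remain open.

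\end{document}
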